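\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title{Osculating spaces and nonconcentration inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gressman's theorem identifying the largest measure which satisfies a nonconcentration inequality for a polynomial vanishing on the diagonal. The known proof builds successive families of vector fields on successively smaller sets. We replace that construction by a pointwise inequality: the density of the measure is dominated by the Jacobian of one bounded rational map, made of the orthogonal projections which annihilate the osculating spaces of a Veronese embedding. The accompanying theorems on Radon-like operators and integral functionals are also proved in full.
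\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Main results}

Let $\gamma : \R^n \times \R^{N_2} \to \R^{N_1}$ be a polynomial map, where $N_1 = n + r$ and $N_2 = rk$ for positive integers $r$ and $k$. Each Borel set $\widetilde \Omega \subset \R^n \times \R^{N_2}$ determines a Radon-like operator
\[ \mathcal T g(x) := \int_{\R^n} g(\gamma(t,x)) \chi_{\widetilde \Omega}(t,x) \, dt. \]
Gressman \cite{G22} studied $\mathcal T$ by means of the form $\omega$ and the polynomials $\Phi_x$ given by
\begin{gather*}
\omega(t,x) := \sum_{i_1 < \cdots < i_r} \det \left[ \frac{\partial \gamma}{\partial x_{i_1}} \ \cdots \ \frac{\partial \gamma}{\partial x_{i_r}} \ \ \frac{\partial \gamma}{\partial t} \right] dx_{i_1} \wedge \cdots \wedge dx_{i_r}, \\
\omega(t_1,x) \wedge \cdots \wedge \omega(t_k,x) = \Phi_x(t_1,\ldots,t_k) \, dx_1 \wedge \cdots \wedge dx_{N_2}.
\end{gather*}
The three theorems below are his, and they keep their numbers from \cite{G22}. We prove all three. The main one is Theorem \ref{main}, which holds nearly all of the difficulty and for which we have a new argument. The first supplies the motivation.

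\begin{theorem} \label{radon}
Let $s,\delta > 0$. Assume that
\begin{equation} \int_{E^k} |\Phi_x(t_1,\ldots,t_k)| \, dt_1 \cdots dt_k \geq \delta |E|^{k+s} \label{hyp} \end{equation}
whenever $x \in \R^{N_2}$, $E \subset \R^n$ is Borel, and $E \times \{x\} \subset \widetilde \Omega$. Then every Borel set $F \subset \R^{N_1}$ satisfies
\[ \| \mathcal T \chi_F \|_{L^{k+s}(\R^{N_2})} \lesssim \delta^{-\frac{1}{k+s}} |F|^{\frac{k}{k+s}}, \]
with an implicit constant depending only on $(n,N_1,N_2,s,\deg \gamma)$.
\end{theorem}

This result descends from the combinatorial method of Christ \cite{Christ}. For $r=1$ its hypothesis is closely tied to the affine curvature condition of D.~Oberlin \cite{Oberlin,G19}. The other two theorems explain when an inequality like \eqref{hyp} holds.

Fix a nonempty open set $\Omega \subset \R^n$, any norm $|\cdot|$ on $\R^m$, and a nonzero polynomial map $\Phi : (\R^n)^k \to \R^m$. Let $q$ be the least order of a partial derivative of $\Phi$ which does not vanish identically on the diagonal $x_1 = \cdots = x_k$, and assume $q \geq 1$. For a nonzero, nonnegative Borel measure $\mu$ on $\Omega$, put
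\[ \mathcal A(E) := \int_{E^k} |\Phi| \, d\mu^k, \qquad \mathcal S(E) := \sup_{E^k} |\Phi|, \]
with $\mathcal S(\emptyset) = 0$. For $s > 0$, let $\|\mathcal A\|_{\mu,s}$ and $\|\mathcal S\|_{\mu,s}$ be the best constants $c, c' \geq 0$ in the nonconcentration inequalities
\[ \mathcal A(E) \geq c \, \mu(E)^{k+s}, \qquad \mathcal S(E) \geq c' \mu(E)^s \qquad (E \subset \Omega \text{ Borel}). \]

\begin{theorem} \label{equiv}
For every $s > 0$ and every $\sigma$-finite\footnote{This is implicit in \cite{G22}, where Fubini's Theorem is applied to $\mathcal A$. Some such convention is needed: if $\mu$ is $\infty$ times Lebesgue measure, then $\|\mathcal A\|_{\mu,s} = \infty$ and $\|\mathcal S\|_{\mu,s} = 0$. It is not assumed in Theorem \ref{main}.} $\mu$,
\[ \|\mathcal S\|_{\mu,s} \geq \|\mathcal A\|_{\mu,s} \gtrsim \|\mathcal S\|_{\mu,s}, \]
with an implicit constant depending only on $(n,k,s,\deg \Phi)$.
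\end{theorem}

For $\sigma, \delta > 0$ and $E \subset \Omega$, define
\[ \lambda^\sigma_{\Phi,\delta}(E) := \inf \Big\{ \sum_{i} c_i \mathcal S(E_i)^\sigma \ \Big| \ \chi_E \leq \sum_{i} c_i \chi_{E_i}, \ c_i \geq 0, \ \diam E_i \leq \delta \Big\}, \]
where $\{E_i\}$ is a countable family of subsets of $\Omega$. The weighted $\Phi$-Hausdorff measure is $\lambda^\sigma_\Phi := \lim_{\delta \to 0^+} \lambda^\sigma_{\Phi,\delta}$. Requiring every $c_i$ to equal $1$ gives the $\Phi$-Hausdorff measure $\mathcal H^\sigma_\Phi$.

For $T \in \GL(n,\R)$, write $T^* \partial$ for the $n$-tuple of derivatives along the columns of $T$. With subscripts marking the argument of $\Phi$ being differentiated, set
\begin{align*}
w_T(x) & := \max_{|\alpha_1| + \cdots + |\alpha_k| = q} \frac{ | (T^* \partial)_1^{\alpha_1} \cdots (T^* \partial)_k^{\alpha_k} \Phi(x,\ldots,x) |^{n/q}}{|\det T|}, \\
w(x) & := \inf_{T \in \GL(n,\R)} w_T(x).
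\end{align*}
The function $w$ is upper semicontinuous, hence Borel and locally bounded.

\begin{theorem} \label{main}
The following hold, with implicit constants depending only on $(n,k,q,\deg \Phi)$.
\begin{enumerate}
\item For $\sigma > n/q$ one has $\lambda^\sigma_\Phi(\Omega) = 0$, and no nonzero $\mu$ has $\|\mathcal S\|_{\mu,1/\sigma} > 0$.
\item For $\sigma \leq n/q$, a nonzero $\mu$ with $\|\mathcal S\|_{\mu,1/\sigma} > 0$ exists exactly when $\lambda^\sigma_\Phi(\Omega) > 0$.
\item The measures $\lambda^{n/q}_\Phi$ and $\mathcal H^{n/q}_\Phi$ are absolutely continuous, and
\begin{equation} \frac{d \lambda^{n/q}_\Phi}{dx} \approx \frac{d \mathcal H^{n/q}_\Phi}{dx} \approx w \quad \text{almost everywhere in } \Omega. \label{density} \end{equation}
For every Borel set $E \subset \Omega$ and every $\mu$,
\begin{equation} \mathcal S(E) \gtrsim \left[ \lambda^{n/q}_\Phi(E) \right]^{q/n} \geq \|\mathcal S\|_{\mu,q/n} \, \mu(E)^{q/n}. \label{twoway} \end{equation}
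\end{enumerate}
\end{theorem}

The hard part of Theorem \ref{main} is the isodiametric inequality
\begin{equation} \int_E w \, dx \lesssim \mathcal S(E)^{n/q}. \label{iso} \end{equation}
In \cite{G22} it is deduced from a Bernstein-type inequality on Borel sets which originates in \cite{G19}. That argument constructs a new family of vector fields for each order of differentiation, shrinking $E$ and enlarging the space of functions each time. The vector fields are assembled into ``multisystems,'' an auxiliary density is defined as an infimum over multisystems, and solutions of the resulting equations are counted on a tower of bundles. The construction was later recast in terms of Nash functions \cite[Section 4]{G23} and is applied in that form in \cite{G24}. We know of no earlier proof of \eqref{iso} which avoids it.

Our proof starts from the observation that higher derivatives of polynomials never need to be bounded. Since $\Phi$ vanishes to order $q$, they matter only \emph{modulo derivatives of lower order}. If $f$ is the vector formed by a basis of polynomials, its derivatives modulo those of lower order are obtained by applying to $f$ the \emph{first} derivatives of certain orthogonal projections. A projection has entries in $[-1,1]$ no matter how degenerate the basis is. This reduces \eqref{iso} to bounding the volume swept out by one bounded rational map, which B\'ezout's Theorem does at once. No vector fields are constructed and no part of $E$ is discarded.

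Several ingredients are borrowed. The relation between derivatives of osculating spaces and higher fundamental forms is classical projective differential geometry \cite{GH}, and our identity \eqref{frenet} is a matrix version of the moving-frame formula in \cite[Section 3]{DI}. Normalizing a basis by maximizing a determinant is due to Auerbach and Fekete, and both this device and B\'ezout's Theorem already appear in \cite{G19,G22}. Rose \cite[Proposition 2.13]{Rose} has recently bounded integrals arising from Radon-like transforms by the volume of the graph of a first-order Gauss-type map. Apart from \eqref{iso}, our proofs are shortened versions of those in \cite{G22}, where part 2 of Theorem \ref{main} is in turn adapted from Howroyd \cite{Howroyd}. The auxiliary results on multisystems \cite[Theorem 4 and Lemma 3]{G22}, which also carry information when $s \neq q/n$, are bypassed and not reproved.

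\subsection{Examples}

Two special cases show the mechanism behind \eqref{iso}. They are not used later.

{\bf Example 1 (Surface area).} Let $\Phi(x,y) = \Gamma(x) - \Gamma(y)$, where $\Gamma$ is a nonconstant polynomial map into a Euclidean space, with Jacobian matrix $\Gamma'$. Then $q=1$, and Hadamard's inequality gives $w = \det(\Gamma'^{\top} \Gamma')^{1/2}$. By the Cauchy--Binet formula, $w$ is at most the sum of the absolute Jacobians of the coordinate projections of $\Gamma$ to $\R^n$. Each of these maps has bounded multiplicity off its critical set and sends $E$ into a cube of side $\mathcal S(E)$. This proves \eqref{iso}.

{\bf Example 2 (Affine arclength).} Let $\Gamma : \R \to \R^2$ be a polynomial curve not contained in a line, and let $\Phi = \det (\Gamma(x_1) - \Gamma(x_3), \Gamma(x_2) - \Gamma(x_3))$. Then $q = 3$, and if $\theta$ is the angle of the tangent line,
\[ w = |\det(\Gamma',\Gamma'')|^{1/3} = |\Gamma'|^{2/3} |\theta'|^{1/3} \leq |\Gamma'| + |\theta'| \]
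wherever $\Gamma' \neq 0$. The tangential part of $\Gamma''$ plays no role. Affine arclength is controlled by the ordinary length of the path traced by the point together with its tangent line, and this length can be estimated as in Example 1. The general proof makes the same reduction using all osculating spaces of order less than $q$.

\subsection{Structure of the paper}

Section \ref{radonsec} records the change of variables estimate and proves Theorem \ref{radon}. Section \ref{gmtsec} proves Theorem \ref{equiv} and the required form of Frostman's Lemma. Section \ref{mainsec} reduces Theorem \ref{main} to Lemma \ref{key}, and Section \ref{keysec}, which contains the new argument, proves that lemma. Section \ref{appsec} shows that the same lemma yields a strong-type bound for Radon-like operators.

Throughout, $\mathcal P$ is the space of real polynomials on $\R^n$ of degree at most $d := \deg \Phi$, and $D := \dim \mathcal P$. Note that $q \leq d$. Every $\R^N$ other than the target of $\Phi$ carries the Euclidean norm. If $B : (\R^N)^k \to \R^m$ is $k$-linear, $\|B\|$ is its operator norm, so that
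\begin{equation} \|B\| \leq N^{k/2} \max_{i_1,\ldots,i_k} |B(e_{i_1},\ldots,e_{i_k})|. \label{opnorm} \end{equation}

\section{Proof of Theorem \ref{radon}}
\label{radonsec}

The only algebraic fact used in this paper is B\'ezout's inequality \cite[Section 8.4]{Fulton}: a system of $N$ polynomial equations of degree at most $\ell$ in $N$ unknowns has at most $\ell^N$ solutions at which its Jacobian determinant is nonzero.

\begin{lemma} \label{bezout}
Let $R = (a_1/b_1,\ldots,a_N/b_N)$, where the $a_i$ and $b_i$ are polynomials on $\R^N$ of degree at most $\ell$ and no $b_i$ has a real zero. Then for every Borel $g \geq 0$,
\[ \int_{\R^N} g(R(z)) \, |\det R'(z)| \, dz \leq \ell^N \int_{\R^N} g(y) \, dy. \]
\end{lemma}
\begin{proof}
By the change of variables formula, the left side equals $\int g(y) M(y) \, dy$, where $M(y)$ counts the points $z$ with $R(z) = y$ and $\det R'(z) \neq 0$. Such a point solves the system $a_i - y_i b_i = 0$, whose Jacobian determinant there is $b_1 \cdots b_N \det R' \neq 0$. Hence $M(y) \leq \ell^N$.
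\end{proof}

\begin{proof}[Proof of Theorem \ref{radon}]
The map $G(x,t_1,\ldots,t_k) := (\gamma(t_1,x),\ldots,\gamma(t_k,x))$ sends $\R^{kN_1}$ to itself. At a given point, choose rotations $U_j$ of $\R^{N_1}$ carrying the columns of $\frac{\partial \gamma}{\partial t}(t_j,x)$ into $\{0\} \times \R^n$. Then
\[ U_j \left[ \frac{\partial \gamma}{\partial x}(t_j,x) \ \ \frac{\partial \gamma}{\partial t}(t_j,x) \right] = \begin{bmatrix} A_j & 0 \\ \ast & C_j \end{bmatrix}, \]
where $A_j$ is $r \times N_2$ and $C_j$ is $n \times n$. Thus $\omega(t_j,x)$ is $\det C_j$ times the wedge product of the rows of $A_j$. If $A$ is the square matrix obtained by stacking the $A_j$, it follows that $\Phi_x = \det A \prod_j \det C_j$. The same rotations, followed by a permutation of rows, make $G'$ block triangular with diagonal blocks $A, C_1,\ldots,C_k$. So $|\det G'| = |\Phi_x|$, and Lemma \ref{bezout} gives
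\begin{equation} \int_{\R^{N_2}} \int_{(\R^n)^k} |\Phi_x(t_1,\ldots,t_k)| \prod_{j=1}^k g(\gamma(t_j,x)) \, dt \, dx \lesssim \Big( \int_{\R^{N_1}} g \Big)^k \label{inflate} \end{equation}
for Borel $g \geq 0$. Take $g = \chi_F$. The set $E = \{ t \mid \gamma(t,x) \in F, \ (t,x) \in \widetilde \Omega \}$ has measure $\mathcal T \chi_F(x)$, so by \eqref{hyp} the inner integral is at least $\delta [\mathcal T \chi_F(x)]^{k+s}$.
\end{proof}

\section{Proof of Theorem \ref{equiv} and measure-theoretic facts}
\label{gmtsec}
\subsection{Proof of Theorem \ref{equiv}}

\begin{lemma} \label{auerbach}
Let $\nu$ be a finite nonzero Borel measure on $\R^n$ with compact support $X$. There are $f = (f_1,\ldots,f_N) \in \mathcal P^N$ with $N \leq D$ and a $k$-linear map $B$ such that $\Phi(x_1,\ldots,x_k) = B(f(x_1),\ldots,f(x_k))$ on $X^k$ and
\[ \int |f| \, d\nu \leq D, \qquad \|B\| \leq D^{k/2} \int |\Phi| \, d\nu^k. \]
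If $|X| > 0$, then $f$ is a basis of $\mathcal P$ and the formula for $\Phi$ holds everywhere.
\end{lemma}
\begin{proof}
A polynomial which vanishes $\nu$-almost everywhere vanishes on $X$, so $\int |g| \, d\nu$ is a norm on the space of restrictions $\mathcal P|_X$. Among bases of unit vectors, choose $f_1,\ldots,f_N$ with the largest absolute determinant relative to a fixed basis. By Cramer's rule, $|b_i| \leq \int | \sum_j b_j f_j | \, d\nu$ for all real $b_1,\ldots,b_N$. Applying a norming functional for $b_i$ extends this to coefficients in $\R^m$. Now expand
\[ \Phi(x_1,\ldots,x_k) = \sum b_{i_1 \cdots i_k} f_{i_1}(x_1) \cdots f_{i_k}(x_k) \quad \text{on } X^k. \]
The inequality, used once in each variable, gives $|b_{i_1 \cdots i_k}| \leq \int |\Phi| \, d\nu^k$, and \eqref{opnorm} bounds $\|B\|$. The last assertion holds because a nonzero polynomial cannot vanish on a set of positive Lebesgue measure.
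\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
By monotone convergence, both best constants can be computed using only bounded sets $E$ with $0 < \mu(E) < \infty$. The first inequality then follows from $\mathcal A(E) \leq \mu(E)^k \mathcal S(E)$. For the second, apply Lemma \ref{auerbach} to the restriction of $\mu$ to $E$. By Chebyshev's inequality, the set $E' := \{ x \in E \cap X \mid |f(x)| \leq 2D/\mu(E) \}$ has $\mu(E') \geq \mu(E)/2$. Therefore
\[ \|\mathcal S\|_{\mu,s} \Big( \frac{\mu(E)}{2} \Big)^s \leq \mathcal S(E') \leq \Big( \frac{2D}{\mu(E)} \Big)^k D^{k/2} \mathcal A(E). \qedhere \]
\end{proof}

\subsection{Covers and Frostman's Lemma}

Each $\lambda^\sigma_{\Phi,\delta}$ is countably subadditive, and it is additive on pairs of sets at distance greater than $\delta$. Hence $\lambda^\sigma_\Phi$ is a metric outer measure and restricts to a Borel measure. The same is true of $\mathcal H^\sigma_\Phi$. Covering sets may be replaced by their closures in $\Omega$, since this changes neither $\mathcal S$ nor the diameter. Integrating $\chi_E \leq \sum_i c_i \chi_{E_i}$ against $\mu$ then shows that, for Borel $E$,
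\begin{equation} \|\mathcal S\|_{\mu,1/\sigma}^\sigma \, \mu(E) \leq \lambda^\sigma_\Phi(E) \leq \mathcal H^\sigma_\Phi(E). \label{basic} \end{equation}
The next proof is Howroyd's \cite{Howroyd}; see also \cite[Theorem 8.17]{Mattila}.

\begin{lemma} \label{frostman}
If $\lambda^\sigma_\Phi(\Omega) > 0$, then some nonzero Borel measure $\mu$ satisfies $\mu(E) \leq \mathcal S(E)^\sigma$ for all Borel $E \subset \Omega$.
\end{lemma}
\begin{proof}
Choose $\delta$ with $\lambda^\sigma_{\Phi,\delta}(\Omega) > 0$. By subadditivity, $\lambda^\sigma_{\Phi,\delta}(K) > 0$ for some compact $K \subset \Omega$ of diameter at most $\delta$. For $g \in C(K)$, let
\[ p(g) := \inf \Big\{ \sum_i c_i \mathcal S(E_i)^\sigma \ \Big| \ g \leq \sum_i c_i \chi_{E_i}, \ c_i \geq 0, \ E_i \subset K \Big\}. \]
This functional is finite and sublinear, and $p(1) \geq \lambda^\sigma_{\Phi,\delta}(K) > 0$. The Hahn--Banach Theorem gives a linear functional $L \leq p$ with $L(1) = p(1)$. Since $p(g) = 0$ when $g \leq 0$, the functional $L$ is positive, so it is integration against a nonzero measure $\mu$ carried by $K$.

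For a nonempty Borel set $E \subset K$, let $E^\epsilon$ be its $\epsilon$-neighborhood in $K$. The function $g = \max \{ 0, 1 - \dist(\cdot,E)/\epsilon \}$ satisfies $\chi_E \leq g \leq \chi_{E^\epsilon}$, whence $\mu(E) \leq p(g) \leq \mathcal S(E^\epsilon)^\sigma$. As $\epsilon \to 0$, the right side tends to $\mathcal S(E)^\sigma$ by uniform continuity of $\Phi$ on $K^k$. For general $E$, apply this to $E \cap K$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{mainsec}

Part 2 is the combination of \eqref{basic} and Lemma \ref{frostman}. Parts 1 and 3 require a comparison with Lebesgue measure.

\subsection{The case $\sigma \geq n/q$: Upper bounds}

Fix $T \in \GL(n,\R)$ and a compact set $K \subset \Omega$. For small $\epsilon$, cover $K$ by the $O(\epsilon^{-n})$ tiles $P = \epsilon T (z + [0,1)^n)$, $z \in \Z^n$, which meet it. If $x \in P$, every point of $P$ has the form $x + \epsilon T u$ with $u \in [-1,1]^n$. Taylor expansion of $\Phi$ at $(x,\ldots,x)$ therefore gives
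\[ \mathcal S(P) \leq C \epsilon^q \big( |\det T| \, w_T(x) \big)^{q/n} + O(\epsilon^{q+1}), \]
where $C$ depends only on $(n,k,q)$ and the error is uniform in $P$ and $x \in P$.

In particular $\sum_P \mathcal S(P)^\sigma = O(\epsilon^{q \sigma - n})$. If $\sigma > n/q$, it follows that $\mathcal H^\sigma_\Phi$ vanishes on compact sets and hence on $\Omega$. Together with \eqref{basic}, this proves part 1.

If $\sigma = n/q$, raise the estimate to the power $n/q$ and average over $x \in P$. Since $|P| = \epsilon^n |\det T|$, the result is
\[ \sum_P \mathcal S(P)^{n/q} \leq C^{n/q} \int_{\bigcup P} w_T \, dx + o(1). \]
The tiles lie within distance $O(\epsilon)$ of $K$, so $\mathcal H^{n/q}_\Phi(K) \leq C^{n/q} \int_K w_T \, dx$. A Borel measure on $\Omega$ which is finite on compact sets is regular, so this bound extends to all Borel sets. Thus $\mathcal H^{n/q}_\Phi$ is absolutely continuous, with density at most $C^{n/q} w_T$ almost everywhere. As $w_T(x)$ is continuous in $T$, letting $T$ run through a countable dense set gives
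\begin{equation} \mathcal H^{n/q}_\Phi(E) \lesssim \int_E w \, dx \quad \text{for all Borel } E \subset \Omega. \label{upper} \end{equation}

\subsection{The case $\sigma = n/q$: The lower bound}

The reverse inequality rests on the following lemma. Its point is that the constant does not depend on the basis.

\begin{lemma} \label{key}
Let $f = (f_1,\ldots,f_D)$ be any basis of $\mathcal P$, and let $B$ be the $k$-linear map for which $\Phi(x_1,\ldots,x_k) = B(f(x_1),\ldots,f(x_k))$. Then
\[ \int_{\R^n} \frac{w(x)}{|f(x)|^{kn/q}} \, dx \leq \binom{qD^2}{n} (4dD)^n \, \|B\|^{n/q}. \]
\end{lemma}

Here $f$ has no zeros because $1 \in \mathcal P$.

\begin{proof}[Proof of part 3 of Theorem \ref{main}, assuming Lemma \ref{key}]
We first prove \eqref{iso}. By regularity we may take $E$ compact with $|E| > 0$. No nonzero polynomial vanishes on $E$, so the Vandermonde determinant $\det [ a_i^\beta ]_{i \leq D, |\beta| \leq d}$ is not identically zero on $E^D$. Choose $a_1,\ldots,a_D \in E$ maximizing its absolute value, and let $f_1,\ldots,f_D \in \mathcal P$ be the Lagrange basis, defined by $f_i(a_j) = \delta_{ij}$. The value $f_i(x)$ is the factor by which the determinant changes when $a_i$ is replaced by $x$. Hence $|f_i| \leq 1$ on $E$, and so $|f| \leq D^{1/2}$ on $E$. Interpolation in each variable gives
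\[ \Phi(x_1,\ldots,x_k) = \sum_{i_1,\ldots,i_k} \Phi(a_{i_1},\ldots,a_{i_k}) f_{i_1}(x_1) \cdots f_{i_k}(x_k), \]
so $\|B\| \leq D^{k/2} \mathcal S(E)$ by \eqref{opnorm}. Lemma \ref{key} now yields \eqref{iso}.

Applying \eqref{iso} to each member of a weighted cover of $E$, as in \eqref{basic}, and then using \eqref{upper}, we obtain
\[ \int_E w \, dx \lesssim \lambda^{n/q}_\Phi(E) \leq \mathcal H^{n/q}_\Phi(E) \lesssim \int_E w \, dx \lesssim \mathcal S(E)^{n/q} \]
for every Borel $E \subset \Omega$. This proves absolute continuity, \eqref{density}, and the first half of \eqref{twoway}. The second half is \eqref{basic}.
\end{proof}

\section{Proof of Lemma \ref{key}}
\label{keysec}

\subsection{The osculating projections}

For $0 \leq j \leq q$, let
\[ V_j(x) := \operatorname{span} \{ \partial^\beta f(x) \mid |\beta| < j \} \subset \R^D, \]
and let $Q_j(x)$ be the orthogonal projection onto $V_j(x)^\perp$. In particular $Q_0 = I$.

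The spanning vectors are linearly independent at every $x$. Indeed, if $\sum c_\beta \partial^\beta f(x) = 0$, then $\sum c_\beta \partial^\beta g(x) = 0$ for all $g \in \mathcal P$, and the choice $g(y) = (y-x)^\beta$ gives $c_\beta = 0$. So if $W_j$ is the matrix with these vectors as columns,
\[ Q_j = I - W_j (W_j^\top W_j)^{-1} W_j^\top \qquad (1 \leq j \leq q). \]
Each entry of $Q_j$ is thus a quotient of polynomials of degree at most $2dD$, with denominator $\det (W_j^\top W_j) > 0$. Each entry also lies in $[-1,1]$, because $Q_j$ is an orthogonal projection. List all these entries in one map and form its Jacobian:
\[ Q := (Q_1,\ldots,Q_q) : \R^n \to [-1,1]^{qD^2}, \qquad J := \det (Q'^{\top} Q')^{1/2}. \]
By the Cauchy--Binet formula, $J \leq \sum_R |\det R'|$, where $R : \R^n \to [-1,1]^n$ runs over the selections of $n$ coordinates of $Q$. Lemma \ref{bezout} with $g = \chi_{[-1,1]^n}$ gives
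\[ \int_{\R^n} J \, dx \leq \binom{qD^2}{n} (4dD)^n. \]
It therefore suffices to prove that, at every point $x$,
\begin{equation} w(x) \leq \big( \|B\| \, |f(x)|^k \big)^{n/q} J(x). \label{pointwise} \end{equation}

\subsection{The pointwise inequality}

Write $\partial_v$ for the derivative along a constant vector $v \in \R^n$. Let $1 \leq j \leq q$, and let $g$ be obtained from $f$ by taking fewer than $j$ such derivatives. Then $Q_j g$ is identically zero, and differentiating this identity gives
\[ Q_j \partial_v g = - (\partial_v Q_j) g. \]
When $g$ involves fewer than $j-1$ derivatives, the left side is zero. Hence $\partial_v Q_j$ annihilates $V_{j-1}$, which means that $\partial_v Q_j = (\partial_v Q_j) Q_{j-1}$. When $g$ involves exactly $j-1$ derivatives, we conclude that $Q_j \partial_v g = -(\partial_v Q_j) Q_{j-1} g$. Iterating,
\begin{equation} Q_j \, \partial_{v_j} \cdots \partial_{v_1} f = (-1)^j (\partial_{v_j} Q_j) \cdots (\partial_{v_1} Q_1) f. \label{frenet} \end{equation}

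Now fix $x$ and $\epsilon > 0$, and choose the constant matrix
\[ T := \big( Q'(x)^\top Q'(x) + \epsilon I \big)^{-1/2}. \]
Every column $v$ of $T$ satisfies $|Q'(x) v| \leq 1$. So each matrix $\partial_v Q_j(x)$ has Hilbert--Schmidt norm, and hence operator norm, at most $1$. By \eqref{frenet},
\begin{equation} \big| Q_{|\alpha|}(x) \, (T^* \partial)^\alpha f(x) \big| \leq |f(x)| \qquad (|\alpha| \leq q). \label{normal} \end{equation}

Suppose $|\alpha_1| + \cdots + |\alpha_k| = q$, and put $u_i := (T^* \partial)^{\alpha_i} f(x)$. We claim that
\begin{equation}
\begin{split}
(T^* \partial)_1^{\alpha_1} \cdots (T^* \partial)_k^{\alpha_k} \Phi(x,\ldots,x) & = B(u_1,\ldots,u_k) \\
& = B \big( Q_{|\alpha_1|}(x) u_1, \ldots, Q_{|\alpha_k|}(x) u_k \big).
\end{split} \label{replace}
\end{equation}
The first equality comes from differentiating the formula for $\Phi$. For the second, note that $Q_{|\alpha_i|}(x) u_i$ equals $u_i$ plus a linear combination of vectors $\partial^\beta f(x)$ with $|\beta| < |\alpha_i|$. Expand the last expression by multilinearity. Every term other than $B(u_1,\ldots,u_k)$ is a multiple of a derivative of $\Phi$ of total order less than $q$, evaluated at $(x,\ldots,x)$, and is therefore zero.

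By \eqref{normal}, the quantity \eqref{replace} has norm at most $\|B\| \, |f(x)|^k$. Consequently
\[ w(x) \leq w_T(x) \leq \big( \|B\| \, |f(x)|^k \big)^{n/q} \det \big( Q'(x)^\top Q'(x) + \epsilon I \big)^{1/2}. \]
Letting $\epsilon \to 0$ gives \eqref{pointwise}. This proves Lemma \ref{key}, and with it Theorem \ref{main}. \qed

\section{A further application to Radon-like operators}
\label{appsec}

Theorems \ref{radon}--\ref{main} combine to bound $\mathcal T$ on characteristic functions when the density of $\Phi_x$ is bounded below on $\widetilde \Omega$ \cite[Example 4]{G22}. Since Lemma \ref{key} controls an integral over all of $\R^n$, it handles general functions as well. Strong-type estimates on the same scaling line are obtained in \cite{Gtest,G23,G24}, in settings with no divisibility condition, by way of Guth's visibility lemma. Here H\"older's inequality is enough.

\begin{corollary}
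Let $\gamma$ and $\Phi_x$ be as in Theorem \ref{radon}, and let $q \geq 1$ be such that every $\Phi_x$ vanishes to order at least $q$ on the diagonal. Let $w(\cdot,x)$ be the function $w$ formed from $\Phi_x$ with this $q$. Put $s = q/n$ and $p = (k+s)/k$. Then for Borel $g \geq 0$,
\[ \Big\| \int_{\R^n} g(\gamma(t,\cdot)) \, w(t,\cdot)^{\frac{s}{k+s}} \, dt \Big\|_{L^{k+s}(\R^{N_2})} \lesssim \|g\|_{L^p(\R^{N_1})}, \]
with an implicit constant depending only on $(n,N_1,N_2,q,\deg \gamma)$.
\end{corollary}
\begin{proof}
First consider a general $\Phi$ as in Theorem \ref{main}. Let $h \geq 0$ be bounded and compactly supported with $\int h > 0$, and take $f$ and $B$ from Lemma \ref{auerbach} with $d\nu = h^p \, dt$. The support of $\nu$ has positive Lebesgue measure, so Lemma \ref{key} applies. By H\"older's inequality,
\begin{align*}
\Big( \int h \, w^{\frac{s}{k+s}} \, dt \Big)^{k+s} & \leq \Big( \int |f| \, d\nu \Big)^k \Big( \int w \, |f|^{-k/s} \, dt \Big)^s \lesssim \|B\| \\
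& \lesssim \int |\Phi(t_1,\ldots,t_k)| \prod_{j=1}^k h(t_j)^p \, dt_1 \cdots dt_k.
\end{align*}
Monotone convergence extends the inequality between the first and last expressions to all Borel $h \geq 0$. Apply it with $\Phi = \Phi_x$, whose degree is at most $k N_1 \deg \gamma$, and with $h = g(\gamma(\cdot,x))$. (If $\Phi_x$ vanishes to order greater than $q$, then $w(\cdot,x) = 0$ and the inequality is trivial.) Finally, integrate in $x$ and use \eqref{inflate} with $g^p$ in place of $g$.
\end{proof}

\end{document}
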